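# A short proof of the gradient asymptotics for the $p$-Laplace perfect conductivity problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Yang and Zhu found the leading term of the electric field between two nearly touching perfect conductors in a power-law medium. Their proof rests on a Schauder theory developed for the narrow gap. We prove their theorem in full, for all $p>1$ and $n\ge2$, using one explicit barrier and the classical regularity estimates at unit scale. The proof also gives the optimal exponent in the remainder.

## 1. The theorem

### Setting

Let $n\ge 2$ and $p>1$. Write $x=(x',x_n)$, and put $A(\xi)=|\xi|^{p-2}\xi$ for both vectors and real numbers.

The geometry is that of [7]. Let $\Omega\subset\mathbb R^n$ be a bounded $C^2$ domain, and let $D_1^0,D_2^0\Subset\Omega$ be $C^2$ domains whose closures meet only at the origin. For $0\le\varepsilon<1$ put
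$$D_1^\varepsilon=D_1^0+\tfrac\varepsilon2e_n,\qquad D_2^\varepsilon=D_2^0-\tfrac\varepsilon2e_n,\qquad \widetilde\Omega^\varepsilon=\Omega\setminus\overline{D_1^\varepsilon\cup D_2^\varepsilon}.$$
For $\varepsilon>0$ the two conductors are understood to have disjoint closures contained in $\Omega$. The facing parts of their boundaries are the graphs
$$S_1^\varepsilon=\{x_n=\tfrac\varepsilon2+h_1(x')\},\qquad S_2^\varepsilon=\{x_n=-\tfrac\varepsilon2+h_2(x')\},\qquad |x'|<1,$$
where
$$h_i(0)=0,\quad \nabla h_i(0)=0,\quad h_1-h_2\ge c_1|x'|^2,\quad \|h_i\|_{C^2}\le c_2 .$$
The neck $N_r^\varepsilon\subset\widetilde\Omega^\varepsilon$ is the region between the graphs over $|x'|<r$. Its width is
$$\delta(x')=\varepsilon+h_1(x')-h_2(x')\asymp\varepsilon+|x'|^2 .$$

Fix $\varphi\in C^2(\partial\Omega)$ and let $M=\|\varphi\|_{L^\infty(\partial\Omega)}$. For $\varepsilon\ge0$, let $u_\varepsilon$ be the unique minimizer of $I[v]=\int_\Omega|\nabla v|^p$ in
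$$\mathcal A^\varepsilon=\{v\in W^{1,p}(\Omega):\ \nabla v=0\text{ in }D_1^\varepsilon\cup D_2^\varepsilon,\ v=\varphi\text{ on }\partial\Omega\}.$$
Let $U_i^\varepsilon$ be its value on $D_i^\varepsilon$, and put $V_\varepsilon=U_1^\varepsilon-U_2^\varepsilon$. For $\varepsilon>0$, convexity shows that $u_\varepsilon$ is also the unique solution in $\mathcal A^\varepsilon$ of the Euler–Lagrange equations
$$\operatorname{div}A(\nabla u)=0\ \text{ in }\widetilde\Omega^\varepsilon,\qquad \int_{\partial D_i^\varepsilon}A(\nabla u)\cdot\nu=0\quad(i=1,2).\tag{1}$$
Here $\nu$ points out of $D_i^\varepsilon$, and boundary gradients are taken from $\widetilde\Omega^\varepsilon$. This is the perfect conductivity problem.

Let $s=\frac{n-1}2$ and $H=\nabla^2(h_1-h_2)(0)$. The matrix $H$ is positive definite. Define
$$\Theta(\varepsilon)=\begin{cases}\varepsilon^{\frac{2p-n-1}{2(p-1)}},&p>\frac{n+1}2,\\ |\ln\varepsilon|^{-\frac1{p-1}},&p=\frac{n+1}2,\\ 1,&p<\frac{n+1}2,\end{cases}\qquad K=\frac{\sqrt{\det H}}{(2\pi)^s}\cdot\begin{cases}\dfrac{\Gamma(p-1)}{\Gamma(p-1-s)},&p>\frac{n+1}2,\\[2mm] \Gamma(s),&p=\frac{n+1}2,\end{cases}$$
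and
$$\mathcal F=\int_{\partial D_1^0}A(\nabla u_0)\cdot\nu,\qquad \Lambda=\begin{cases}\operatorname{sgn}(\mathcal F)\,(K|\mathcal F|)^{\frac1{p-1}},&p\ge\frac{n+1}2,\\ U_1^0-U_2^0,&p<\frac{n+1}2.\end{cases}$$
The convergence of the integral $\mathcal F$ is established in the proof.

**Theorem 1.** *There are constants $C,c>0$, depending only on $n,p,c_1,c_2$, and a function $f_0$ with $\lim_{\varepsilon\to0}f_0(\varepsilon)=0$, such that for all $\varepsilon\in(0,1)$ and $x\in N_{1/4}^\varepsilon$,*
$$\nabla u_\varepsilon(x)=\frac{\Theta(\varepsilon)\,(\Lambda+f_0(\varepsilon))}{\delta(x')}\,e_n+\mathbf f_1(x,\varepsilon),$$
*where*
$$|\mathbf f_1(x,\varepsilon)|\le C\Big(\delta(x')^{-1/2}\,\Theta(\varepsilon)\big(|\Lambda|+|f_0(\varepsilon)|\big)+Me^{-\frac{c}{\sqrt\varepsilon+|x'|}}\Big).\tag{2}$$

### Previous results

For $p=2$, Bao, Li and Yin [2] found the blow-up rates in all dimensions, and expansions were obtained in [11, 12], among others. For general $p$ the rates are due to Gorb and Novikov [9] and to Ciraolo and Sciammetta [3].

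The expansion for general $p$ is the main theorem of Dong, Yang and Zhu [7, Theorem 1.1]. It is Theorem 1 with $\delta^{\beta/2-1}$ in place of $\delta^{-1/2}$, for some $\beta=\beta(n,p)\in(0,1)$. Since $\delta\le C$, Theorem 1 implies their statement for every $\beta\in(0,1)$.

The core of [7] is a Hölder estimate for $\nabla u_\varepsilon$ on pieces of the neck of length $\sqrt\delta$ and width $\delta$. It is proved by flattening, repeated reflection, and mean oscillation iterations in three ranges of radii, which then have to be matched. A separate energy iteration produces the exponential term. To my knowledge this is the only existing proof. It is the one described in the 2026 survey [6], and the 2026 extension by Dong and Xu [5] to other geometries follows it.

### What is new

1. One comparison with an affine function plus an explicit barrier gives both error terms at once. It replaces the mean oscillation theory and the energy iteration.
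2. A small deformation of $\Omega$ shows that $u_\varepsilon\to u_0$ strongly in $W^{1,p}$, for all $p$ at once. This avoids identifying the limit through its flux conditions case by case.
3. The remainder estimate holds with $\beta=1$, which is optimal. This improvement takes one extra paragraph.

The barrier is of classical Phragmén–Lindelöf type. Estimating the deviation from an affine function uniformly in its slope is a familiar idea in regularity theory [1, 10]. Lemma 3 follows the usual scheme of $\Gamma$-convergence. Determining $V_\varepsilon$ by a flux balance is the idea of [9], also used in [3, 7].

No result on conductivity problems or thin domains is used in the proof. We do not reprove the auxiliary Hölder estimate of [7], which is of independent interest.

## 2. Standard facts

Truncation at $\pm M$ preserves $\mathcal A^\varepsilon$ and does not increase $I$. Hence $|u_\varepsilon|\le M$.

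**Comparison principle.** Let $G$ be bounded and open, and let $v,\psi\in C^1(\overline G)$ satisfy $\operatorname{div}A(\nabla v)=0\ge\operatorname{div}A(\nabla\psi)$ weakly. If $v\le\psi$ on $\partial G$, then $v\le\psi$ in $G$. This follows by testing with $(v-\psi)_+$.

We also use two classical local estimates. Let $\omega$ be either a ball $B_{2r}$, or the part of such a ball on one side of a $C^2$ graph through its center. Let $T$ be the part of the graph in the ball, with $T=\emptyset$ in the first case. Put $\omega'=\omega\cap B_r$. The constants in these estimates depend on $n$, $r$ and the $C^2$ norm of the graph, and on the further data indicated.

**(R1)** (DiBenedetto [4] in the interior, Lieberman [13] at the boundary.) If $v\in W^{1,p}(\omega)$ is bounded, $p$-harmonic and zero on $T$, then
$$\|\nabla v\|_{C^\alpha(\overline{\omega'})}\le C\sup_\omega|v|.$$
Here $\alpha=\alpha(n,p)\in(0,1)$, and $C$ also depends on $p$.

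**(R2)** (Linear Schauder estimate [8, Theorem 8.32 and Corollary 8.36], applied to $w-b$.) Let $a$ be a uniformly elliptic matrix with entries in $C^\alpha(\overline\omega)$. If $w\in C^1(\overline\omega)$ solves $\operatorname{div}(a\nabla w)=0$ weakly and equals $b\in C^2(\overline\omega)$ on $T$, then
$$\sup_{\omega'}|\nabla w|\le C\big(\sup_\omega|w|+\|b\|_{C^2}\big).$$
Here $C$ also depends on $\alpha$, the ellipticity constant and $\|a\|_{C^\alpha}$.

By (R1), $u_\varepsilon$ is $C^1$ up to $\partial D_i^\varepsilon$ from outside, except possibly at the origin when $\varepsilon=0$. We need (R2) only to reach $\beta=1$.

## 3. The gradient in the neck

In this section all constants depend only on $n,p,c_1,c_2$.

**Proposition 2.** *Let $0\le\varepsilon<1$ and $z\in\overline{N_{1/4}^\varepsilon}$, and suppose that $\rho:=(\varepsilon+|z'|^2)^{1/2}>0$. Then*
$$\Big|\nabla u_\varepsilon(z)-\frac{V_\varepsilon}{\delta(z')}e_n\Big|\le C\Big(\frac{|V_\varepsilon|}{\rho}+Me^{-c/\rho}\Big).$$

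*Proof.* Put $v(y)=u_\varepsilon(z+\rho^2y)$ and $R=1/(2\rho)$. Since $\rho^2<17/16$, we have $R>1/3$. If $|y'|\le R$, then $x'=z'+\rho^2y'$ satisfies $|x'-z'|\le\rho/2$. Thus $|x'|<1$ and
$$\rho/2\le(\varepsilon+|x'|^2)^{1/2}\le3\rho/2 .$$
In the variable $y$, the surface $S_i^\varepsilon$ is the graph of
$$g_i(y')=\rho^{-2}\big(\pm\tfrac\varepsilon2+h_i(z'+\rho^2y')-z_n\big).$$
For $|y'|\le R$ we therefore have
$$g_1-g_2\ge c,\qquad |\nabla g_i|+|\nabla^2g_i|\le C\rho,\qquad |g_i|\le L,\tag{3}$$
with a constant $L\ge1$. The last bound follows from $|g_i(0)|\le\delta(z')/\rho^2\le C$ and $\rho R=1/2$. Write
$$G_r=\{|y'|<r,\ g_2(y')<y_n<g_1(y')\}.$$
Then $v\in C^1(\overline{G_R})$ is $p$-harmonic in the channel $G_R$, whose width is of order one.

Define
$$q=\frac{\rho^2V_\varepsilon}{\delta(z')}=\frac{V_\varepsilon}{g_1(0)-g_2(0)},\qquad \ell(y)=U_2^\varepsilon+q\,(y_n-g_2(0)),\qquad w=v-\ell .$$
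We have $|q|\le C|V_\varepsilon|\le CM$, so $|w|\le CM$ in $G_R$. On the two graphs,
$$w=b_i:=q\,\big(g_i(0)-g_i(y')\big)\quad\text{where }y_n=g_i(y').\tag{4}$$
The quantity to be estimated is $\rho^{-2}|\nabla w(0)|$.

**Step 1: the barrier.** For $0<k\le1$ let
$$W(y)=\cos(y_n/L)\,\exp\big(k\sqrt{1+|y'|^2}\big).$$
On $\overline{G_R}$ the cosine is at least $1/2$, so $W\ge\frac12e^{k|y'|}$. Moreover $\partial_{nn}W=-L^{-2}W$, while every other second derivative is bounded in absolute value by $CkW$. We can therefore fix $k>0$ so small that
$$\operatorname{tr}(a\nabla^2W)\le0\quad\text{in }G_R$$
for every symmetric matrix $a$ with eigenvalues between $\min(1,p-1)$ and $\max(1,p-1)$.

Let $\lambda\ge0$ and $\psi=\pm\ell+\lambda W$. For $\tau>0$ put $P=\tau+|\nabla\psi|^2$. Since $\ell$ is affine,
$$\operatorname{div}\big(P^{\frac{p-2}2}\nabla\psi\big)=\lambda P^{\frac{p-2}2}\operatorname{tr}\Big[\Big(\mathrm{Id}+(p-2)\frac{\nabla\psi\otimes\nabla\psi}{P}\Big)\nabla^2W\Big]\le0 .$$
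Letting $\tau\to0$ in the weak form gives $\operatorname{div}A(\nabla\psi)\le0$. This holds whatever the relative sizes of $q$ and $\lambda$.

Now set
$$E=\rho|q|+Me^{-kR}.$$
On the two graphs, (3) and (4) give $|w|\le C\rho|q||y'|\le C\rho|q|W$. On the lateral boundary $|y'|=R$, we have $|w|\le CM\le CMe^{-kR}W$. Thus $\pm v\le\pm\ell+CEW$ on $\partial G_R$. By comparison the same holds in $G_R$. In particular,
$$|w|\le CE\quad\text{in }G_{1/3}.\tag{5}$$

**Step 2: interpolation.** By (5), $|v-U_i^\varepsilon|\le C(|q|+E)$ in $G_{1/3}$ for $i=1,2$. By (3), we can apply (R1) to these functions in interior and boundary balls of fixed radii, each meeting at most one graph. This gives
$$\|\nabla w\|_{C^\alpha(\overline{G_{1/4}})}\le C(|q|+E).\tag{6}$$

Each $y\in\overline{G_{1/5}}$ is the vertex of a cone in $\overline{G_{1/4}}$, pointing up or down, with fixed aperture and fixed length $t_0$. For a unit direction $e$ of this cone and $0<t\le1$, Taylor's formula gives
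$$tt_0\,|\nabla w(y)\cdot e|\le2\sup_{G_{1/4}}|w|+(tt_0)^{1+\alpha}[\nabla w]_{C^\alpha(\overline{G_{1/4}})}.$$
Since the aperture is fixed, (5) and (6) yield
$$\sup_{G_{1/5}}|\nabla w|\le C\big(t^{-1}E+t^\alpha|q|\big)\qquad(0<t\le1).\tag{7}$$

The choice $t=\sqrt\rho/2$ already gives the remainder of [7], with $\beta=\alpha/2$, and this is enough for Section 4. The next step gives $\beta=1$.

**Step 3: the optimal exponent.** Fix $t$ so small that (7) becomes
$$|\nabla w|\le C_0E+|q|/4\quad\text{in }G_{1/5}.$$
If $|q|\le4C_0E$, then $|\nabla w(0)|\le2C_0E$.

Otherwise $q\ne0$ and $|\nabla w/q|\le1/2$ in $G_{1/5}$, and (6) gives $\|\nabla w/q\|_{C^\alpha}\le C$. Subtracting the equations for $v$ and $\ell$, we obtain
$$\operatorname{div}(a\nabla w)=0\ \text{ in }G_{1/5},\qquad a=\int_0^1(\nabla A)\big(e_n+\theta\,\nabla w/q\big)\,d\theta .$$
On the ball $|\xi-e_n|\le1/2$, the map $A$ is smooth and its Jacobian is positive definite. So $a$ is uniformly elliptic and $\|a\|_{C^\alpha}\le C$. By (3), the boundary data in (4) satisfy $\|b_i\|_{C^2(\overline{G_{1/5}})}\le C\rho|q|\le CE$. Hence (R2) and (5) give $|\nabla w(0)|\le CE$ in this case too.

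Finally,
$$\rho^{-2}|\nabla w(0)|\le C\rho^{-2}E\le C\big(|V_\varepsilon|/\rho+Me^{-k/(4\rho)}\big).\qquad\blacksquare$$

## 4. The potential difference

It remains to prove that $V_\varepsilon/\Theta(\varepsilon)\to\Lambda$. In this section, constants implicit in $O(\cdot)$ may depend on all the data and on the cutoffs, but not on $\varepsilon$.

Take $r\in(0,1/4)$ so small that, within $B_{2r}(0)$, the sets $D_1^0$ and $D_2^0$ coincide with $\{x_n>h_1\}$ and $\{x_n<h_2\}$. Choose cutoffs
$$\zeta_1\in C_c^\infty\big(\Omega\setminus\overline{D_2^0}\big),\qquad \zeta_2\in C_c^\infty\big(\Omega\setminus\overline{D_1^0}\big),$$
with $0\le\zeta_i\le1$ and $\zeta_i=1$ on a neighborhood of $\overline{D_i^0}\setminus B_r(0)$. Both vanish near the origin. For all small $\varepsilon\ge0$,
$$\zeta_1=0\text{ on }\overline{D_2^\varepsilon},\qquad \zeta_1\big(y+\tfrac\varepsilon2e_n\big)=1\ \text{ for }y\in\overline{D_1^0}\setminus B_r(0),\tag{8}$$
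and symmetrically for $\zeta_2$.

**Lemma 3.** *For every $p>1$, $u_\varepsilon\to u_0$ strongly in $W^{1,p}(\Omega)$ as $\varepsilon\to0$. In particular, $V_\varepsilon\to V_0$.*

*Proof.* Let
$$\Phi_\varepsilon(x)=x-\tfrac\varepsilon2\big(\zeta_1(x)-\zeta_2(x)\big)e_n .$$
For small $\varepsilon$ this is a diffeomorphism of $\Omega$. It is the identity near $\partial\Omega$, and $\nabla\Phi_\varepsilon=\mathrm{Id}+O(\varepsilon)$.

We claim that $\Phi_\varepsilon(D_i^\varepsilon)\subset D_i^0$. If $x=y+\frac\varepsilon2e_n$ with $y\in D_1^0$, then
$$\Phi_\varepsilon(x)=y+\tfrac\varepsilon2\big(1-\zeta_1(x)\big)e_n .$$
For $|y|\ge r$ this point is $y$, by (8). For $|y|<r$ it is $y$ moved upward by at most $\varepsilon/2<r$, so it still lies in $D_1^0$. The case $i=2$ is symmetric.

Hence $u_0\circ\Phi_\varepsilon\in\mathcal A^\varepsilon$, and
$$I[u_\varepsilon]\le I[u_0\circ\Phi_\varepsilon]\le(1+O(\varepsilon))\,I[u_0].\tag{9}$$
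So $u_\varepsilon$ is bounded in $W^{1,p}$. Let $u_*$ be a weak limit along a sequence $\varepsilon\to0$. Every compact subset of $D_i^0$ lies in $D_i^\varepsilon$ for small $\varepsilon$, so $u_*\in\mathcal A^0$. Lower semicontinuity and (9) give $I[u_*]\le I[u_0]$, so $u_*=u_0$ by uniqueness.

Thus $u_\varepsilon\rightharpoonup u_0$ and $I[u_\varepsilon]\to I[u_0]$. By the uniform convexity of $L^p$, the convergence is strong. Averaging over a fixed ball compactly contained in $D_i^0$ gives $U_i^\varepsilon\to U_i^0$. ∎

This settles the case $p<\frac{n+1}2$. For the other cases put
$$J_\varepsilon=\int_{|x'|<1/4}\delta(x')^{1-p}\,dx'.$$

**Lemma 4.** *If $p\ge\frac{n+1}2$, then $\Theta(\varepsilon)^{p-1}J_\varepsilon\to1/K$ as $\varepsilon\to0$.*

*Proof.* Let $\mu(t)$ be the measure of $\{|x'|<1/4:\ h_1-h_2<t\}$. Both $\mu(t)$ and $t^{-s}\mu(t)$ are bounded. Rescaling $x'$ by $\sqrt t$ and using Taylor's formula, we find
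$$\lim_{t\to0}t^{-s}\mu(t)=\kappa:=\big|\{\tfrac12y'\cdot Hy'<1\}\big|=\frac{(2\pi)^s}{\Gamma(s+1)\sqrt{\det H}} .$$
By Fubini's theorem,
$$J_\varepsilon=(p-1)\int_0^\infty\frac{\mu(t)}{(\varepsilon+t)^p}\,dt .$$

If $p>s+1$, substitute $t=\varepsilon\sigma$. Dominated convergence gives
$$\varepsilon^{p-1-s}J_\varepsilon\to(p-1)\kappa\int_0^\infty\frac{\sigma^s\,d\sigma}{(1+\sigma)^p}=\kappa\,\frac{\Gamma(s+1)\Gamma(p-1-s)}{\Gamma(p-1)}=\frac1K .$$

If $p=s+1$, then for each fixed $t_1>0$ the range $t>t_1$ contributes $O(1)$, while
$$\int_0^{t_1}t^s(\varepsilon+t)^{-s-1}\,dt=|\ln\varepsilon|+O(1).$$
Letting $\varepsilon\to0$ and then $t_1\to0$ gives $J_\varepsilon/|\ln\varepsilon|\to s\kappa=1/K$. ∎

**Lemma 5.** *If $p\ge\frac{n+1}2$, then $Q_\varepsilon:=A(V_\varepsilon)J_\varepsilon\to\mathcal F$ as $\varepsilon\to0$.*

*Proof.* Hölder's inequality on vertical segments gives $|V_\varepsilon|^pJ_\varepsilon\le I[u_\varepsilon]=O(1)$. Since $J_\varepsilon\to\infty$, we get $V_\varepsilon\to0$, and so $V_0=0$ by Lemma 3.

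Write $j_\varepsilon=A(\nabla u_\varepsilon)\cdot\nu$ on $\partial D_1^\varepsilon$. Proposition 2 with $\varepsilon=0$ now shows that $j_0$ is bounded near the origin. In particular, $\mathcal F$ is well defined.

*The flux in the neck.* On $S_1^\varepsilon$ we have
$$j_\varepsilon\,dS=A(\nabla u_\varepsilon)\cdot(\nabla h_1,-1)\,dx'.$$
Put $m=\max(1,|V_\varepsilon|/\delta)$. As $(\varepsilon,x')\to0$, we have $\nabla h_1\to0$, and Proposition 2 gives
$$m^{-1}\big(\nabla u_\varepsilon-V_\varepsilon e_n/\delta\big)\to0 .$$
The map $A$ is homogeneous of degree $p-1$ and uniformly continuous on bounded sets. Given $\eta\in(0,1)$, we can therefore choose $r$ so small that
$$\big|A(\nabla u_\varepsilon)\cdot(\nabla h_1,-1)+A(V_\varepsilon)\delta^{1-p}\big|\le\eta\,m^{p-1}\le\eta\big(1+|A(V_\varepsilon)|\delta^{1-p}\big)\tag{10}$$
on $S_1^\varepsilon$ whenever $|x'|<r$ and $0<\varepsilon<r$. We also require $\int_{\partial D_1^0\cap B_r(0)}|j_0|\le\eta$. Let $\zeta=\zeta_1$ be the cutoff for this $r$.

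*The flux away from the neck.* For small $\varepsilon\ge0$, Green's formula gives
$$\int_{\partial D_1^\varepsilon}\zeta j_\varepsilon=-\int_\Omega A(\nabla u_\varepsilon)\cdot\nabla\zeta .$$
This includes $\varepsilon=0$, because $\zeta$ vanishes near the origin. By Lemma 3 the right side is continuous at $\varepsilon=0$. For $\varepsilon>0$ the total flux vanishes by (1), so
$$-\int_{\partial D_1^\varepsilon}(1-\zeta)j_\varepsilon=\int_{\partial D_1^\varepsilon}\zeta j_\varepsilon\ \longrightarrow\ \int_{\partial D_1^0}\zeta j_0\in[\mathcal F-\eta,\mathcal F+\eta].\tag{11}$$

*The balance.* By (8), the first integral in (11) involves only the part of $S_1^\varepsilon$ over $|x'|<r$. Since $\zeta$ vanishes near the origin and $V_\varepsilon\to0$,
$$A(V_\varepsilon)\int_{|x'|<r}(1-\zeta)\,\delta^{1-p}\,dx'=A(V_\varepsilon)\big(J_\varepsilon+O(1)\big)=Q_\varepsilon+o(1),$$
where $\zeta$ is evaluated on $S_1^\varepsilon$. Multiply (10) by $1-\zeta$ and integrate over $|x'|<r$, a set of measure less than one. With (11), this gives
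$$|Q_\varepsilon-\mathcal F|\le\eta\,(2+|Q_\varepsilon|)+o(1).$$
Therefore
$$\limsup_{\varepsilon\to0}|Q_\varepsilon-\mathcal F|\le\frac{\eta\,(2+|\mathcal F|)}{1-\eta}.$$
Now let $\eta\to0$. ∎

**Proof of Theorem 1.** Put $f_0(\varepsilon)=V_\varepsilon/\Theta(\varepsilon)-\Lambda$. If $p<\frac{n+1}2$, then $f_0\to0$ by Lemma 3. If $p\ge\frac{n+1}2$, Lemmas 4 and 5 give
$$A\Big(\frac{V_\varepsilon}{\Theta(\varepsilon)}\Big)=\frac{Q_\varepsilon}{\Theta(\varepsilon)^{p-1}J_\varepsilon}\to K\mathcal F=A(\Lambda),$$
so again $f_0\to0$. Substitute $V_\varepsilon=\Theta(\varepsilon)(\Lambda+f_0(\varepsilon))$ in Proposition 2 with $z=x$, and use $\rho^2\asymp\delta(x')$ and $\rho\le\sqrt\varepsilon+|x'|$. ∎

## 5. Two remarks

**The exponent in (2) is optimal.** Suppose $\Lambda\ne0$; for an example see [7, Proposition 1.4]. Take $|x'|=\sqrt\varepsilon$ with $\varepsilon$ small. Since $H$ is positive definite, $|\nabla h_i(x')|\ge c\sqrt\varepsilon$ for at least one $i$.

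At the corresponding point of $S_i^\varepsilon$, Proposition 2 gives $|\partial_nu_\varepsilon|\ge c|V_\varepsilon|/\varepsilon$, because $|V_\varepsilon|\asymp\Theta(\varepsilon)$ dominates the exponential term. Since $u_\varepsilon$ is constant on $S_i^\varepsilon$,
$$|\nabla_{x'}u_\varepsilon|=|\partial_nu_\varepsilon|\,|\nabla h_i|\ge c\,|V_\varepsilon|\,\delta^{-1/2}.$$
By continuity, such a bound also holds at nearby points of the neck. The horizontal gradient belongs entirely to $\mathbf f_1$. So $\delta^{-1/2}$ in (2) cannot be replaced by $\delta^{\beta/2-1}$ for any $\beta>1$.

**The touching problem for $p<\frac{n+1}2$.** In [7], the constants $U_1^0,U_2^0$ are introduced through the equations (1) with $\varepsilon=0$. We check that this agrees with our definition.

Let $u\in\mathcal A^0$ be $p$-harmonic in $\widetilde\Omega^0$. It is bounded by the maximum principle, so the proof of Proposition 2 applies to it and gives $|\nabla u|^{p-1}\le C|x'|^{2-2p}$ in the neck. This bound is integrable in $x'$, because $2p-2<n-1$.

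Let $\psi\in W_0^{1,p}(\Omega)$ be bounded and constant on each conductor. Since $p<n$, cutting $\psi$ off in shrinking balls about the origin approximates it in $W^{1,p}$. Green's formula therefore gives
$$\int_\Omega A(\nabla u)\cdot\nabla\psi=-\sum_{i=1}^2\psi|_{D_i^0}\int_{\partial D_i^0}A(\nabla u)\cdot\nu .$$
If both fluxes vanish, take $\psi=u_0-u$. Convexity gives $I[u_0]\ge I[u]$, so $u=u_0$.

Conversely, the left side vanishes for $u=u_0$. The two values $\psi|_{D_i^0}$ can be prescribed freely, because linear interpolation across the gap has energy at most $C\int_{|x'|<1/4}|x'|^{2-2p}\,dx'<\infty$ in $N_{1/4}^0$. Hence both fluxes of $u_0$ vanish.

## References

1. A. Attouchi, M. Parviainen, E. Ruosteenoja, *$C^{1,\alpha}$ regularity for the normalized $p$-Poisson problem*, J. Math. Pures Appl. 108 (2017), 553–591.
2. E. S. Bao, Y. Y. Li, B. Yin, *Gradient estimates for the perfect conductivity problem*, Arch. Ration. Mech. Anal. 193 (2009), 195–226.
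3. G. Ciraolo, A. Sciammetta, *Stress concentration for closely located inclusions in nonlinear perfect conductivity problems*, J. Differential Equations 266 (2019), 6149–6178.
4. E. DiBenedetto, *$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations*, Nonlinear Anal. 7 (1983), 827–850.
5. H. Dong, L. Xu, *Gradient estimates for the $p$-Laplacian perfect conductivity problem with partially flat and $C^{1,\gamma}$ inclusions*, arXiv:2601.09435 (2026).
6. H. Dong, Z. Yang, *Recent developments on elliptic equations from composites*, arXiv:2604.03584 (2026).
7. H. Dong, Z. Yang, H. Zhu, *Asymptotics of the solution to the perfect conductivity problem with $p$-Laplacian*, Math. Ann. 390 (2024), 5005–5051; arXiv:2311.11541.
8. D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
9. Y. Gorb, A. Novikov, *Blow-up of solutions to a $p$-Laplace equation*, Multiscale Model. Simul. 10 (2012), 727–743.
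10. C. Imbert, L. Silvestre, *$C^{1,\alpha}$ regularity of solutions of some degenerate fully non-linear elliptic equations*, Adv. Math. 233 (2013), 196–206.
11. H. Kang, M. Lim, K. Yun, *Asymptotics and computation of the solution to the conductivity equation in the presence of adjacent inclusions with extreme conductivities*, J. Math. Pures Appl. 99 (2013), 234–249.
12. H. Li, Y. Y. Li, Z. Yang, *Asymptotics of the gradient of solutions to the perfect conductivity problem*, Multiscale Model. Simul. 17 (2019), 899–925.
13. G. M. Lieberman, *Boundary regularity for solutions of degenerate elliptic equations*, Nonlinear Anal. 12 (1988), 1203–1219.
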